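\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{Assumption}{H.\!\!}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}_2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathrm{I}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of well-posedness for one-dimensional McKean--Vlasov equations with discontinuous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
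\noindent
We give a short proof of the theorem of Leobacher, Reisinger and Stockinger on strong existence and uniqueness for one-dimensional McKean--Vlasov stochastic differential equations (SDEs) whose drift has a jump of measure-dependent size, and whose Lipschitz diffusion coefficient may vanish away from the jump. The original proof cancels the jump by a transformation that depends on the measure. We use one fixed transformation, which makes the jump point downwards for all measures at once. The proof needs no calculus on the space of measures, and all differentiability assumptions of the original theorem can be dropped. As a by-product, we improve the known strong order $1/9$ of the Euler--Maruyama particle scheme to $2/9$.
\end{abstract}

\section{Introduction}

This article is concerned with strong solutions, on a finite interval $[0,T]$, of the scalar McKean--Vlasov equation
\begin{equation}\label{eq:MV}
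\dd X_t=b(X_t,\mathcal{L}_{X_t})\,\dd t+\sigma(X_t)\,\dd W_t,\qquad X_0=\xi,
\end{equation}
in which $W$ is a Brownian motion and $\mathcal{L}_{X_t}$ is the law of $X_t$. The drift is Lipschitz in the measure, and Lipschitz in the state on either side of the origin, where it may jump. The diffusion coefficient is Lipschitz with $\sigma(0)\neq0$. Drifts of this kind arise, for instance, from bang-bang controls in mean-field models; see \cite{LRS} for applications.

We first recall what is known for classical SDEs. Removing an irregular drift by a change of the state variable goes back to Zvonkin \cite{Zv}, who assumed uniformly non-degenerate noise; see \cite{NT} for a numerical use of this method. For piecewise Lipschitz drifts, Leobacher and Sz\"olgyenyi \cite{LS16,LS17} showed that non-degeneracy at the jump points is enough. Their transformation cancels each jump and leads to an SDE with Lipschitz coefficients. A separate line of work treats discontinuous drifts that are one-sided Lipschitz, and so can only jump downwards. Examples are Gy\"ongy's analysis of the Euler scheme \cite{Gy} and Taguchi's stability estimates \cite{Ta}.

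For McKean--Vlasov equations, the Lipschitz case is classical \cite{Sz,CD}, and continuous one-sided Lipschitz drifts are treated in \cite{Wa}. Much rougher drifts are allowed in \cite{BMP,RZ}, where the noise is additive or uniformly non-degenerate. The setting described above is that of Leobacher, Reisinger and Stockinger \cite{LRS}, whose main theorem \cite[Theorem 3.1]{LRS} gives a unique strong solution of \eqref{eq:MV}. They cancel the jump by a transformation $G(x,\mu)$ built from
\[
\alpha(\mu)=\frac{b(0^-,\mu)-b(0^+,\mu)}{2\sigma^2(0)}.
\]
Because $G$ depends on $\mu$, their proof requires It\^o's formula along flows of measures, Lipschitz continuity and Lions differentiability of $\mu\mapsto G^{-1}(x,\mu)$, and a fixed-point argument on short time intervals. It also requires three hypotheses on the Lions derivative $\partial_\mu\alpha$. We are not aware of another proof of this theorem.

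Our observation is that \emph{the jump does not have to be cancelled}. For a Gronwall argument it is enough that the transformed drift jumps downwards. This is an inequality, so one transformation can achieve it for every measure. We take
\[
G'(x)=1+e^{-K|x|}
\]
with $K$ large. The second-order term in It\^o's formula then has a jump of size $-K\sigma^2(0)$, which dominates any jump coming from $b$. The result is a stability estimate in which no measure appears. Uniqueness follows from it directly, and existence follows by applying it to Lipschitz approximations of $b$. We never invert $G$ or solve a transformed equation.

The main contribution is therefore a short proof of \cite[Theorem 3.1]{LRS} that uses none of the hypotheses on $\partial_\mu\alpha$. It consists of Lemmas \ref{lem:occ} and \ref{lem:G}, Proposition \ref{prop:stab} and the proof of Theorem \ref{thm:main}. The use of a transformation with a kink in its derivative is taken from \cite{LS16,LS17,LRS}, the one-sided Lipschitz estimate is classical, and Lemma \ref{lem:occ} is a standard local time bound, used for discontinuous drifts in \cite{LS18}. The new step, to our knowledge, is to overcompensate the jump uniformly in the measure.

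Section \ref{sec:prelim} contains the standard tools and the transformation. Well-posedness is proved in Section \ref{sec:wp}. In Section \ref{sec:euler}, which is not needed for the main theorem, the stability estimate is used to recover and sharpen the convergence result \cite[Theorem 4.2]{LRS}.

\section{Preliminaries}\label{sec:prelim}

Constants denoted by $C$ may vary between occurrences. They never depend on the approximation parameters $\varepsilon,n,m,N,h$.

\subsection{Notation and standard tools}

\begin{itemize}
\item We work on a filtered probability space satisfying the usual conditions, on which $W$ is a Brownian motion. For $p\ge2$, we write $L_p^0(\RR)$ for the $\mathcal{F}_0$-measurable random variables with finite $p$-th moment, and $\mathcal{S}^p$ for the continuous adapted processes with $\EE[\sup_{t\le T}|X_t|^p]<\infty$.
\item $\mathcal{P}_2(\RR)$ is the set of probability measures with $\|\mu\|^2:=\int x^2\,\mu(\dd x)<\infty$, and $\WW$ is the quadratic Wasserstein distance. In particular, $\WW^2(\mathcal{L}_U,\mathcal{L}_V)\le\EE[|U-V|^2]$.
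\item By an \emph{It\^o process} we mean $\dd Y_t=\beta_t\,\dd t+\gamma_t\,\dd W_t$ with $Y_0\in L_2^0(\RR)$ and progressively measurable $\beta,\gamma$ such that $\EE\int_0^T(\beta_t^2+\gamma_t^2)\,\dd t<\infty$. Such a process lies in $\mathcal{S}^2$.
\end{itemize}

Apart from Gronwall's lemma and the Burkholder--Davis--Gundy (BDG) inequality, the proof of the main theorem uses two textbook facts.
\begin{enumerate}[(F1)]
\item If both coefficients of \eqref{eq:MV} are globally Lipschitz and $\xi\in L_2^0(\RR)$, then \eqref{eq:MV} has a unique strong solution in $\mathcal{S}^2$; see \cite[Theorem 4.21]{CD}.
\item Let $F\in\mathcal{C}^1(\RR)$, and let $F'$ be a primitive of a bounded Borel function $F''$. Then every continuous semimartingale $Y$ satisfies
\[
\dd F(Y_t)=F'(Y_t)\,\dd Y_t+\tfrac12F''(Y_t)\,\dd[Y]_t .
\]
This is the It\^o--Tanaka formula combined with the occupation times formula; see \cite[Chapter VI, Theorem 1.5 and Corollary 1.6]{RY}.
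\end{enumerate}
The choice $F=0$, $F''=\ind_{\{0\}}$ in (F2) gives
\begin{equation}\label{eq:null}
\int_0^T\ind_{\{Y_t=0\}}\,\dd[Y]_t=0\quad\text{almost surely}.
\end{equation}
We also need a quantitative version of this identity.

\begin{lemma}\label{lem:occ}
For every It\^o process $Y$ and every $\varepsilon>0$,
\[
\EE\int_0^T\ind_{\{|Y_t|\le\varepsilon\}}\gamma_t^2\,\dd t\le2\varepsilon\,\EE\Big[|Y_T-Y_0|+\int_0^T|\beta_t|\,\dd t\Big].
\]
\end{lemma}
\begin{proof}
Apply (F2) with $F''=\ind_{[-\varepsilon,\varepsilon]}$ and $F'(0)=0$, take expectations, and use $|F'|\le\varepsilon$.
\end{proof}

\subsection{Properties of the transformation $G$}

Let $\sigma$ be Lipschitz with $\sigma(0)\ne0$. For $L>0$, let $\mathcal{D}_L$ be the set of functions $f:\RR\to\RR$ that are $L$-Lipschitz on each of $(-\infty,0)$ and $[0,\infty)$ and satisfy $|f(x)|\le L(1+|x|)$. We define
\[
K:=\frac{4L}{\sigma^2(0)},\qquad G(x):=\int_0^x\big(1+e^{-K|y|}\big)\,\dd y,\qquad G''(x):=-K\sgn(x)e^{-K|x|},
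\]
where $\sgn(0):=1$. The functions $G'$, $G''$ and $G''\sigma$ are bounded. Since $1\le G'\le2$,
\begin{equation}\label{eq:bilip}
|x-y|\le|G(x)-G(y)|\le2|x-y|.
\end{equation}
If $X$ has drift $f(X)$ and diffusion coefficient $\sigma(X)$, then $G(X)$ has drift $A_f(X)$ and diffusion coefficient $S(X)$, where
\[
A_f:=G'f+\tfrac12G''\sigma^2,\qquad S:=G'\sigma .
\]
The next lemma is the key step.

\begin{lemma}\label{lem:G}
The function $S$ is Lipschitz, and there is a constant $C$, depending only on $L$ and $\sigma$, such that for all $f\in\mathcal{D}_L$ and $x,y\in\RR$,
\begin{equation}\label{eq:osl}
\big(G(x)-G(y)\big)\big(A_f(x)-A_f(y)\big)\le C|x-y|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The function $S$ is locally Lipschitz, and $S'=G''\sigma+G'\sigma'$ is essentially bounded. Next, write
\[
A_f(x)=f(x)+e^{-K|x|}q(x),\qquad q(x):=f(x)-\tfrac K2\sgn(x)\sigma^2(x).
\]
On each of $(-\infty,0)$ and $[0,\infty)$, the function $q$ is locally Lipschitz with $|q(x)|+|q'(x)|\le C(1+x^2)$ almost everywhere. Hence $A_f$ is Lipschitz on each of these half-lines, with a constant $C_1$ that does not depend on $f$. At the origin,
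\[
A_f(0)-A_f(0^-)=2\big(f(0)-f(0^-)\big)-K\sigma^2(0)\le4L-4L=0 .
\]
Thus $x\mapsto A_f(x)-C_1x$ is non-increasing on all of $\RR$. For $x>y$, multiply $A_f(x)-A_f(y)\le C_1(x-y)$ by $G(x)-G(y)\in(0,2(x-y)]$. This gives \eqref{eq:osl}, which is symmetric in $x$ and $y$.
\end{proof}

\section{Existence and uniqueness results}\label{sec:wp}

The coefficients $b:\RR\times\mathcal{P}_2(\RR)\to\RR$ and $\sigma:\RR\to\RR$ are measurable and subject to the following conditions.

\begin{Assumption}\label{H}
There is a constant $L>0$ such that, for all $\mu,\nu\in\mathcal{P}_2(\RR)$:
\begin{enumerate}[(1)]
\item $\sigma$ is $L$-Lipschitz and $\sigma(0)\ne0$;
\item $|b(x,\mu)-b(y,\nu)|\le L\big(|x-y|+\WW(\mu,\nu)\big)$ whenever $xy>0$;
\item $|b(x,\mu)|\le L(1+|x|)$ whenever $x\neq0$.
\end{enumerate}
\end{Assumption}

\begin{remark}
These are the conditions H.1(1) and H.2(1) of \cite{LRS}. Theorem 3.1 there assumes in addition H.2(2)--(4), which concern $\partial_\mu\alpha$ and include $\partial_\mu\alpha(\mu)(0)=0$. It is therefore contained in Theorem \ref{thm:main} below. The inclusion is strict: $b(x,\mu)=\sgn(x)\tanh(\int y\,\mu(\dd y))$ satisfies (H.\ref{H}), although $\partial_\mu\alpha(\mu)(0)\neq0$.
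\end{remark}

Throughout, we fix $\delta>0$ such that $|\sigma|\ge|\sigma(0)|/2$ on $[-\delta,\delta]$.

\subsection{A stability estimate}

Let $f_t\in\mathcal{D}_L$ for $t\in[0,T]$, with $(t,x)\mapsto f_t(x)$ measurable. We measure how far an It\^o process $Y$ is from solving the SDE with coefficients $f_t$ and $\sigma$ by its \emph{defect}
\[
r_t(Y):=|\beta_t-f_t(Y_t)|+|\gamma_t-\sigma(Y_t)|+|\gamma_t-\sigma(Y_t)|^2 .
\]
The last two terms vanish in the proof of Theorem \ref{thm:main}, and are included only for Section \ref{sec:euler}.

\begin{proposition}\label{prop:stab}
Let (H.\ref{H}(1)) hold. There is a constant $C$, depending only on $L$, $\sigma$ and $T$, such that any two It\^o processes with $Y_0=\tilde Y_0$ satisfy
\[
\EE\Big[\sup_{s\le t}|Y_s-\tilde Y_s|^2\Big]\le C\,\EE\int_0^t\big(r_s(Y)^2+r_s(\tilde Y)^2\big)\,\dd s,\qquad t\in[0,T].
\]
\end{proposition}
\begin{proof}
By (F2), $\dd G(Y_t)=(A_{f_t}(Y_t)+u_t)\,\dd t+(S(Y_t)+v_t)\,\dd W_t$, where
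\[
u_t=G'(Y_t)\big(\beta_t-f_t(Y_t)\big)+\tfrac12G''(Y_t)\big(\gamma_t^2-\sigma^2(Y_t)\big),\qquad v_t=G'(Y_t)\big(\gamma_t-\sigma(Y_t)\big).
\]
As $\gamma^2-\sigma^2=(\gamma-\sigma)^2+2\sigma(\gamma-\sigma)$ and $G'$, $G''$, $G''\sigma$ are bounded, we have $|u_t|+|v_t|\le Cr_t(Y)$. The same holds for $\tilde Y$.

Put $D:=G(Y)-G(\tilde Y)\in\mathcal{S}^2$ and $r:=r(Y)+r(\tilde Y)$. By Lemma \ref{lem:G} and \eqref{eq:bilip}, the drift $a$ and the diffusion coefficient $\rho$ of $D$ satisfy $Da\le C(D^2+r^2)$ and $\rho^2\le C(D^2+r^2)$. Hence
\[
D_t^2\le C\int_0^t(D_s^2+r_s^2)\,\dd s+2\int_0^tD_s\rho_s\,\dd W_s .
\]
By the BDG inequality, the expected supremum of the last term over $[0,t]$ is at most
\[
C\,\EE\Big[\sup_{s\le t}|D_s|\Big(\int_0^t\rho_s^2\,\dd s\Big)^{1/2}\Big]\le\frac12\EE\Big[\sup_{s\le t}D_s^2\Big]+C\,\EE\int_0^t(D_s^2+r_s^2)\,\dd s .
\]
It follows that $\EE[\sup_{s\le t}D_s^2]\le C\,\EE\int_0^t(D_s^2+r_s^2)\,\dd s$. Gronwall's lemma and \eqref{eq:bilip} finish the proof.
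\end{proof}

\subsection{Well-posedness of the McKean--Vlasov SDE}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose that (H.\ref{H}) holds and that $\xi\in L_p^0(\RR)$ for some $p\ge2$. Then \eqref{eq:MV} has a strong solution in $\mathcal{S}^p$, and this solution is unique in $\mathcal{S}^2$.
\end{theorem}
\begin{proof}
By \eqref{eq:null} and $\sigma(0)\neq0$, a solution spends zero time at the origin, whatever the drift. Changing $b(0,\cdot)$ therefore does not change the set of solutions, and we may assume $b(0,\mu)=b(0^+,\mu)$. Then $b(\cdot,\mu)\in\mathcal{D}_L$, and $|b(x,\mu)-b(x,\nu)|\le L\WW(\mu,\nu)$ for every $x$.

\emph{Uniqueness.} Let $X,\tilde X\in\mathcal{S}^2$ be solutions, and take $f_t=b(\cdot,\mathcal{L}_{X_t})$. Then $r_t(X)=0$ and $r_t(\tilde X)^2\le L^2\,\EE[|X_t-\tilde X_t|^2]$. Proposition \ref{prop:stab} and Gronwall's lemma give $X=\tilde X$.

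\emph{Existence.} For $n\ge1$, let $b_n(\cdot,\mu)$ be equal to $b(\cdot,\mu)$ for $|x|\ge1/n$ and affine on $[-1/n,1/n]$. On this interval, $b_n(x,\mu)$ is a convex combination of the values $b(\pm1/n,\mu)\in[-2L,2L]$. So $b_n$ is globally Lipschitz in $(x,\mu)$, and
\begin{equation}\label{eq:bn}
|b_n(x,\mu)|\le2L(1+|x|),\qquad|b_n(x,\mu)-b(x,\mu)|\le4L\,\ind_{\{|x|\le1/n\}}.
\end{equation}
By (F1), equation \eqref{eq:MV} with drift $b_n$ has a strong solution $X^n$. Write $\mu^n_t$ for the law of $X^n_t$. The first bound in \eqref{eq:bn} and the usual linear growth estimate give $\sup_n\EE[\sup_{t\le T}|X^n_t|^p]<\infty$. Lemma \ref{lem:occ} then yields
\begin{equation}\label{eq:occn}
\int_0^T\PP(|X_t^n|\le\varepsilon)\,\dd t\le C\varepsilon
\end{equation}
for $\varepsilon\le\delta$. For $\varepsilon>\delta$, this bound is trivial.

Given $n$ and $m$, take $f_t=b(\cdot,\mu_t^n)$. By \eqref{eq:bn},
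\[
r_t(X^n)\le4L\,\ind_{\{|X^n_t|\le1/n\}},\qquad r_t(X^m)\le4L\,\ind_{\{|X^m_t|\le1/m\}}+L\WW(\mu^n_t,\mu^m_t).
\]
Proposition \ref{prop:stab} and \eqref{eq:occn} show that
\[
\EE\Big[\sup_{s\le t}|X^n_s-X^m_s|^2\Big]\le C\Big(\frac1n+\frac1m\Big)+C\int_0^t\EE\big[|X^n_s-X^m_s|^2\big]\,\dd s .
\]
By Gronwall's lemma, $(X^n)$ is a Cauchy sequence in $\mathcal{S}^2$. Let $X$ be its limit, and pass to a subsequence that converges uniformly on $[0,T]$ almost surely. Like each $X^n$, the process $X$ is adapted to the augmented filtration of $(\xi,W)$.

Fatou's lemma gives $X\in\mathcal{S}^p$ and, with \eqref{eq:occn}, $\int_0^T\PP(|X_t|<\varepsilon)\,\dd t\le C\varepsilon$ for all $\varepsilon>0$. So $X_t\ne0$ for $\dd t\otimes\PP$-almost every $(t,\omega)$. At almost every such point, $X^n_t$ has the sign of $X_t$ and $|X^n_t|>1/n$ for all large $n$. By (H.\ref{H}(2)),
\[
b_n(X^n_t,\mu^n_t)\to b(X_t,\mathcal{L}_{X_t})\qquad\dd t\otimes\PP\text{-almost everywhere}.
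\]
The sequence on the left is bounded in $L_2(\dd t\otimes\PP)$, so it also converges in $L_1(\dd t\otimes\PP)$. The stochastic integrals converge because $\sigma$ is Lipschitz. Letting $n\to\infty$ in the equation for $X^n$ shows that $X$ solves \eqref{eq:MV}.
\end{proof}

A truncation removes the growth condition as well. In particular, the decomposable drifts $b_1(x)+b_2(x,\mu)$ of \cite[Proposition 3.1]{LRS} are covered.

\begin{corollary}\label{cor}
Theorem \ref{thm:main} remains true without (H.\ref{H}(3)).
\end{corollary}
\begin{proof}
Comparing with $b(\pm1,\delta_0)$ in (H.\ref{H}(2)), we find a constant $C_0$ with
\begin{equation}\label{eq:growth}
|b(x,\mu)|\le C_0(1+|x|+\|\mu\|),\qquad x\ne0.
\end{equation}
By \eqref{eq:null}, It\^o's formula for $X^2$ and Gronwall's lemma, there is $R>0$ with the following property. For any drift satisfying \eqref{eq:growth}, any solution $X\in\mathcal{S}^2$ of \eqref{eq:MV} has $\sup_{t\le T}\|\mathcal{L}_{X_t}\|\le R$.

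Let $\pi(\mu)$ be the image of $\mu$ under $x\mapsto Rx/\max(R,\|\mu\|)$. On random variables, this operation is the projection onto the closed ball of radius $R$ in $L_2$, which is $1$-Lipschitz. Applying it to an optimal coupling shows that $\pi$ is $1$-Lipschitz for $\WW$. Moreover, $\|\pi(\mu)\|=\min(R,\|\mu\|)$. So $b(x,\pi(\mu))$ satisfies \eqref{eq:growth}, and it satisfies (H.\ref{H}) with a larger $L$. It coincides with $b(x,\mu)$ when $\|\mu\|\le R$. The two drifts therefore have the same solutions in $\mathcal{S}^2$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Euler--Maruyama scheme without transformation}\label{sec:euler}

Let $(\xi^i,W^i)$, $1\le i\le N$, be independent copies of $(\xi,W)$, and let $X^i$ be the corresponding solutions of \eqref{eq:MV}. They are independent, with common marginal laws $\mu_t$. For $h=T/M$, $M\in\mathbb{N}$, and $\eta(t):=h\lfloor t/h\rfloor$, the particle scheme is
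\[
Y^i_t=\xi^i+\int_0^tb\big(Y^i_{\eta(s)},\nu_{\eta(s)}\big)\,\dd s+\int_0^t\sigma\big(Y^i_{\eta(s)}\big)\,\dd W^i_s,\qquad\nu_t:=\frac1N\sum_{j=1}^N\delta_{Y^j_t}.
\]
We use one further result \cite[Theorem 1]{FG}. If $\mu$ is a law on $\RR$ with a finite moment of order $p>4$, and $\mu^N$ is the empirical measure of $N$ independent samples from $\mu$, then
\begin{equation}\label{eq:FG}
\EE\big[\WW^2(\mu^N,\mu)\big]\le CN^{-1/2},
\end{equation}
where $C$ depends only on $p$ and on a bound for that moment. The scheme may evaluate $b$ at the origin, so we now need a condition there.

\begin{theorem}\label{thm:euler}
Suppose that (H.\ref{H}(1)) and (H.\ref{H}(2)) hold, that $\mu\mapsto b(0,\mu)$ is Lipschitz, and that $\xi\in L^0_p(\RR)$ for some $p>4$. Then
\[
\max_{1\le i\le N}\EE\Big[\sup_{t\le T}|X^i_t-Y^i_t|^2\Big]\le C\big(h^{p/(2p+2)}+N^{-1/2}\big).
\]
\end{theorem}
\begin{proof}
Now \eqref{eq:growth} holds for all $x$, after enlarging $C_0$. Put $\Delta^i_t:=Y^i_t-Y^i_{\eta(t)}$. Since $\|\nu_t\|^p\le\frac1N\sum_j|Y^j_t|^p$, the usual linear growth estimates give
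\begin{equation}\label{eq:mom}
\EE\Big[\sup_{t\le T}|Y^i_t|^p\Big]\le C,\qquad\EE\big[|\Delta^i_t|^q\big]\le Ch^{q/2}\quad(2\le q\le p).
\end{equation}
Let $f_t$ be the right-continuous version of $b(\cdot,\mu_t)$. As $\sup_t\|\mu_t\|<\infty$, we have $f_t\in\mathcal{D}_L$ for all $t$, after enlarging $L$. By \eqref{eq:null}, the defect of $X^i$ vanishes almost everywhere.

To bound the defect of $Y^i$, note that $|x|+|y|=|x-y|$ when $xy\le0$. Using \eqref{eq:growth} in this case and (H.\ref{H}(2)) otherwise, we obtain
\[
|b(y,\nu)-f_t(x)|\le C\big(\WW(\nu,\mu_t)+|x-y|+\ind_{\{xy\le0\}}\big).
\]
With $E^i_t:=\{Y^i_tY^i_{\eta(t)}\le0\}$, it follows from \eqref{eq:mom} for $q=2$ and $q=4$ that
\begin{equation}\label{eq:defY}
\EE\big[r_t(Y^i)^2\big]\le C\Big(\EE\big[\WW^2(\nu_{\eta(t)},\mu_t)\big]+h+\PP(E^i_t)\Big).
\end{equation}
On $E^i_t$, both $|Y^i_t|$ and $|Y^i_{\eta(t)}|$ are at most $|\Delta^i_t|$. Hence, for $0<\varepsilon\le\delta$,
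\[
\ind_{E^i_t}\le\ind_{\{|\Delta^i_t|>\varepsilon\}}+\frac4{\sigma^2(0)}\,\ind_{\{|Y^i_t|\le\varepsilon\}}\,\sigma^2\big(Y^i_{\eta(t)}\big).
\]
Markov's inequality, Lemma \ref{lem:occ} and the choice $\varepsilon=\delta(h/T)^{p/(2p+2)}$ give
\[
\int_0^T\PP(E^i_t)\,\dd t\le C\big(h^{p/2}\varepsilon^{-p}+\varepsilon\big)\le Ch^{p/(2p+2)}.
\]
Finally, let $\varphi(t):=\max_i\EE[\sup_{s\le t}|X^i_s-Y^i_s|^2]$, which is finite. We pass from $\nu_{\eta(t)}$ to $\mu_t$ through $\nu_t$ and the empirical measure of $X^1_t,\dots,X^N_t$. By \eqref{eq:mom} and \eqref{eq:FG},
\[
\EE\big[\WW^2(\nu_{\eta(t)},\mu_t)\big]\le C\big(h+\varphi(t)+N^{-1/2}\big).
\]
Inserting the last two bounds in \eqref{eq:defY} and applying Proposition \ref{prop:stab} to $X^i$ and $Y^i$, we arrive at
\[
\varphi(t)\le C\big(h^{p/(2p+2)}+N^{-1/2}\big)+C\int_0^t\varphi(s)\,\dd s .
\]
Gronwall's lemma completes the proof.
\end{proof}

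\begin{remark}
For decomposable drifts and $p\ge8$, \cite[Theorem 4.2]{LRS} gives the bound $C(h^{2/9}+N^{-1/2})$, that is, strong order $1/9$ in $h$. Under the same assumptions, Theorem \ref{thm:euler} gives $C(h^{4/9}+N^{-1/2})$. The splitting of the event $E^i_t$ follows \cite{LS18,LRS}. The gain arises because our defect bound needs no Cauchy--Schwarz inequality on this event. For classical SDEs the scheme has order $1/2$ \cite{MY}; we do not prove this order for the particle scheme.
\end{remark}

\end{document}
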